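# A normal-form proof of the Doubrov–Zelenko theorem on distributions with given Jacobi symbol

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doubrov and Zelenko showed that a distribution whose Jacobi symbol has finite type admits a canonical frame, and that the symplectically flat distribution is the unique maximally symmetric one. We give a short, self-contained proof for all ranks. For a suitable choice of weights, the symplectification of the distribution is a higher-order perturbation of the flat model. One formal normalization then gives the frame, the tower of bundles carrying it, the symmetry bound and the uniqueness statement.

## 1. Introduction

In [1], Doubrov and Zelenko attach to a distribution a discrete invariant, its Jacobi symbol $\delta$, and to $\delta$ a graded Lie algebra $\mathfrak g$. When $\dim\mathfrak g<\infty$, their main theorem [1, §5] constructs a canonical frame on a bundle of dimension $\dim\mathfrak g$ and identifies the maximally symmetric model.

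**Known proofs.** The proof in [1] rests on two separate theories: moving frames for curves of flags [2], and an extension of Tanaka's prolongation procedure [8] to non-principal bundles [3]. For even rank greater than 2, the first theory needs a modification, which [1] indicates but does not write out. Sharpness of the bound and uniqueness of the model are also only indicated.

Day, Doubrov and Zelenko later showed that in rank 2 the symplectified distribution has constant Tanaka symbol, so that Tanaka–Morimoto theory [8, 9] applies and even gives a Cartan connection [4]. The analogous symbol in rank 3 is studied in [5]. In [6], frames for generalized pseudo-product structures are obtained by the generalized Tanaka prolongation of Hong and Hwang [7]. All these routes use a general geometric prolongation procedure.

**What is new.** The theorem is due to Doubrov and Zelenko; the contribution here is the proof. We prove the whole statement, including the quasi-principal bundle and the affine tower, without the theory of curves of flags, the classification of symbols, or any geometric prolongation theorem. The outside tools are textbook facts: the theorems of Darboux and Frobenius, Poincaré–Birkhoff–Witt (PBW), and the Baker–Campbell–Hausdorff formula (BCH).

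The idea is to give the parameter along abnormal extremals weight $1$, and the contact directions weights close to a large number $N$. Every structure with symbol $\delta$ then equals the flat one plus terms of positive degree. A single linear operator, whose kernel is $\mathfrak g$, normalizes these terms. The normalizing charts form the required bundle, and their truncations form the tower.

Normalization by a weighted homological operator is the method of Poincaré and Chern–Moser [10], applied to $(2,5)$-distributions by Zhitomirskii [11]. The tautological form on a bundle of formal charts comes from Gelfand–Kazhdan [12]. The algebra $\mathbb R\delta\ltimes\eta$ of §3 appears as a symbol in [4]. Using a grading element for uniqueness is classical, and is suggested in [1].

## 2. Definitions and statement

We recall the definitions of [1, §§2–5], with one indexing for all ranks.

### The Jacobi flag

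Let $D$ be a distribution of rank $l\ge2$ on an $n$-manifold $M$. For $p\in D^\perp$, let $\Omega_p(E,E')=p([E,E'])$ be the Goh form on $D$, and let $K_p$ be its kernel. The kernel of the canonical symplectic form restricted to $D^\perp$ consists of the Hamiltonian lifts $\vec H_E$ with $E\in K_p$. The regular set $W\subset D^\perp$ is defined as follows:

- for odd $l$, by $\dim K_p=1$;
- for even $l$, by $\dim K_p=2$ and $\vec H_E(\operatorname{Pf}\Omega)\ne0$ for some $E\in K_p$.

It is open in the first case and a hypersurface in the second. As in [1], we work where $\pi:\mathbb PW\to M$ is a submersion.

The Liouville form defines a hyperplane field $\Delta$ on $\mathbb PW$. Its Levi form $\sigma$ has a one-dimensional kernel $C$, tangent to the abnormal extremals. Thus $[C,\Delta]\subset\Delta$, and $\pi_*C$ is a line in $K$. Put $V=\ker\pi_*$ and $J=\pi_*^{-1}D$. Writing $\angle$ for the $\sigma$-complement in $\Delta$, define for $i\in\frac12\mathbb Z$
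$$
J^0=J,\qquad J^{1/2}=J^\angle,\qquad J^{i-1}=J^{i-1/2}+[C,J^i]\ \ (i\le\tfrac12),\qquad J^i=(J^{1/2-i})^\angle\ \ (i\ge1).
$$
This is the flag of [1], with repeated terms inserted when $l$ is odd or $l=2$. We work where its ranks are locally constant. Put $e=0$ for odd $l$ and $e=1$ for even $l$.

**Lemma 1.** *The flag is decreasing, and $[C,J^i]\subset J^{i-1}$ for all $i$. Moreover $J^1=V\oplus C$, and $J^{1/2}/J^1$ has rank $e$.*

*Proof.* The Levi bracket of $J$ is the pullback of that of $D$. Hence $[V,J]\subset J$, and $\sigma|_J$ is the pullback of $\Omega$. So $J\cap J^\angle=\pi_*^{-1}K$, which has rank $(n-l-e-1)+(1+e)=n-l$. Also $\operatorname{rk}J^\angle=\operatorname{rk}\Delta-\operatorname{rk}J+1=n-l$. Therefore $J^{1/2}=\pi_*^{-1}K\subset J$, and the flag is decreasing.

Let $c$ span $C$. For sections $Y,Y'$ of $\Delta$ with $\sigma(Y,Y')=0$, the Jacobi identity gives
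$$\sigma([c,Y],Y')=-\sigma(Y,[c,Y']).\tag{1}$$
For $i\ge1$, take $Y\in J^i$ and $Y'\in J^{3/2-i}$. Then (1) gives $[c,Y]\in J^{i-1}$. For $i\le\frac12$ this inclusion holds by definition.

Next take $Y\in V$ and $Y'\in J^\angle$. Then (1) shows that $V$ is orthogonal to $[C,J^\angle]$, so $V\oplus C\subset J^1\subset J^{1/2}$. Since $V\oplus C$ has corank $e$ in $J^{1/2}$, it remains to show that $[C,J^\angle]\not\subset J$ when $l$ is even.

Let $E,E'$ be a basis of $K_p$. The derivative of $\operatorname{Pf}\Omega$ along the fibre of $D^\perp$ is a nonzero multiple of $p'\mapsto p'([E,E'])$. It does not vanish, because $\pi$ is a submersion. So $[E,E']\notin D$, which gives $[C,J^\angle]\not\subset J$. ∎

### The symbol

At a point, put $X^i=J^i/J^{i+1/2}$ and $X=\bigoplus X^i$. The form $\sigma$ induces a conformal symplectic form on $X$ pairing $X^i$ with $X^{-i}$. By (1), bracketing with $c$ induces an operator $\delta\in\mathfrak{sp}(X)$ of degree $-1$, defined up to scale. This is the *symbol*. By construction,
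$$\delta X^i=X^{i-1}\qquad(i\le\tfrac12).\tag{2}$$

The distribution has *constant Jacobi symbol* $\delta$ if this is the symbol at the generic points of every fibre of $\mathbb PW$. Let $\Sigma$ be the open set of points near which the ranks are constant and the symbol is $\delta$. We only use that $\pi(\Sigma)=M$.

If the flag does not reach $\Delta$, the *modified symbol* is obtained by adding $(\bigcap J^i)/C$ to $X$ in a positive degree, adding its dual in the opposite degree, and extending $\delta$ by zero. From now on $(X,\delta)$ denotes the modified symbol. We shall see that in finite type no modification occurs.

Let $\eta=X\oplus\mathbb RZ$ be the Heisenberg algebra, with $[v,w]=\sigma(v,w)Z$. Let $\mathfrak g^0=\mathfrak u^F(\delta)$ be the largest graded subalgebra of $\mathfrak{csp}(X)$ with negative part $\mathbb R\delta$. Let
$$\mathfrak g=\mathfrak u(\eta,\mathfrak g^0)=\bigoplus_{j\ge-2}\mathfrak g^j$$
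be the algebraic Tanaka prolongation of $(\eta,\mathfrak g^0)$.

Let $F$ be the simply connected group of the subalgebra $\mathfrak f=\mathbb R\delta\oplus X_{\le1/2}\oplus\mathbb RZ$ of $\mathbb R\delta\ltimes\eta$. The *symplectically flat distribution* $D^{\rm sp}_\delta$ is the left-invariant distribution $\mathbb R\delta\oplus X^0\oplus X^{1/2}$ on $F$.

Locally, the leaves of $C$ form a contact manifold $Q$. Let $P^0(\eta)\to Q$ be the bundle of conformal symplectic isomorphisms from $X$ to the contact hyperplanes. The tangent spaces to the fibres of a subbundle are subspaces of $\mathfrak{csp}(X)$. The subbundle is *quasi-principal of type* $(\eta,\mathfrak g^0)$ if, for each such subspace, the lowest-degree terms of its elements span $\mathfrak g^0$.

**Theorem** (Doubrov–Zelenko). *Let $D$ have constant Jacobi symbol. Suppose $\dim\mathfrak g<\infty$, and let $k$ be maximal with $\mathfrak g^k\ne0$.*

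1. *There are canonical bundles $\Sigma\leftarrow P^0\leftarrow\dots\leftarrow P^k$. Locally over $\Sigma$, $P^0$ is a quasi-principal subbundle of $P^0(\eta)$ of type $(\eta,\mathfrak g^0)$. For $j\ge1$, $P^j\to P^{j-1}$ is an affine bundle modelled on $\mathfrak g^j$.*
2. *$P^k$ carries a canonical $\mathfrak g$-valued coframe. Equivalences of distributions lift to maps preserving it. Conversely, a local diffeomorphism preserving the coframes locally covers an equivalence of the distributions.*
3. *For connected open $U\subset M$, the algebra $\mathfrak{aut}(D|_U)$ of infinitesimal symmetries has dimension at most $\dim\mathfrak g$. If equality holds, then $D$ is equivalent to $D^{\rm sp}_\delta$ near every point of $U$.*
4. *$D^{\rm sp}_\delta$ has constant Jacobi symbol $\delta$, and its symmetry algebra on any connected open set is isomorphic to $\mathfrak g$.*

As in [1], "canonical" refers to a choice of linear complements made once for the given $\delta$. We work in the smooth real category. The proof also applies in the holomorphic category, and so to the complexification of an analytic distribution without real abnormal extremals.

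## 3. The flat model

### Contact fields

On the Heisenberg group, with coordinates $(x,z)\in X\times\mathbb R$, the contact form and the left- and right-invariant fields are
$$\alpha=dz-\tfrac12\sigma(x,dx),\qquad \tilde v=\partial_v+\tfrac12\sigma(x,v)\partial_z,\qquad R_v=\partial_v-\tfrac12\sigma(x,v)\partial_z .$$
A contact field $\zeta$ is determined by its generating function $h=\alpha(\zeta)$: one has $\zeta=h\partial_z+\tilde y$, where $\sigma(y,v)=\tilde v(h)$. Define a $\mathfrak{csp}(X)$-valued function $A_\zeta$ by
$$[\zeta,\tilde v]=-\widetilde{A_\zeta v},\qquad\text{that is,}\quad A_\zeta v=\tilde v(y).$$

Give $x$ and $z$ *contact degrees* $1$ and $2$. Let $\mathfrak k^j$ be the space of contact fields whose generating function is homogeneous of contact degree $j+2$. Then $\mathfrak k^{-2}\oplus\mathfrak k^{-1}\cong\eta$ consists of the right-invariant fields, and $\zeta\mapsto A_\zeta$ identifies the spaces $\mathfrak k^0$ and $\mathfrak{csp}(X)$.

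It is classical that $\bigoplus\mathfrak k^j$ is the full prolongation of $\eta$. Indeed, it embeds in that prolongation, because a field that vanishes at $0$ and commutes with all $R_v$ is zero. Conversely, an element of degree $j$ of the prolongation is determined by its iterated brackets with $\eta$ that land in $\mathbb RZ$. These define a functional on the degree $-(j+2)$ part of the enveloping algebra of $\eta$, which has dimension $\dim\mathfrak k^j$ by PBW. Thus
$$\mathfrak g^j=\{\zeta\in\mathfrak k^j:\ [R_v,\zeta]\in\mathfrak g^{j-1}\text{ for all }v\in X\}\qquad(j\ge1).$$

We write $\mathfrak{gl}_{<0}$, $\mathfrak{gl}_{\ge0}$, and so on, for the graded parts of $\mathfrak{gl}(X)$.

**Lemma 2.**

(a) *$\mathfrak g^0=\{A\in\mathfrak{csp}(X): e^{-t\delta}Ae^{t\delta}\in\mathbb R\delta+\mathfrak{gl}_{\ge0}\text{ for all }t\}$.*

(b) *A field $\zeta\in\mathfrak k^j$ lies in $\mathfrak g$ if and only if $A_\zeta$ takes values in $\mathfrak g^0$.*

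(c) *If $\dim\mathfrak g<\infty$, then $\delta\neq0$ and the Jacobi flag reaches $\Delta$.*

*Proof.* (a) The right side is the largest $\operatorname{ad}\delta$-stable subspace of $\mathbb R\delta+\mathfrak{csp}_{\ge0}$. It is graded and contains every graded subalgebra with negative part $\mathbb R\delta$. It is closed under brackets, by induction on degree using $[\delta,[A,B]]=[[\delta,A],B]+[A,[\delta,B]]$.

(b) This is clear for $j\le0$. For $j\ge1$ we have $A_\zeta(0)=0$ and $A_{[R_v,\zeta]}=R_v(A_\zeta)$. The fields $R_v$ are bracket generating. So $A_\zeta$ is $\mathfrak g^0$-valued if and only if all $A_{[R_v,\zeta]}$ are, and we conclude by induction.

(c) Otherwise $\delta v=0$ for some homogeneous $v\ne0$ of degree $\ge0$. The operator $\sigma(v,\cdot)v$ has degree $\ge0$ and commutes with $\delta$, so it lies in $\mathfrak g^0$. For $h=\sigma(v,x)^m$, all values of $A_\zeta$ are multiples of this operator. By (b), $\mathfrak g$ is infinite-dimensional. ∎

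Assume from now on that $\dim\mathfrak g<\infty$. Then $\dim\Sigma=\dim X+2$. Since $\delta\ne0$, (2) implies $[C,J]\not\subset J$ at every point. Lemma 1 therefore gives
$$V=\{Y\in J^1:\ [Y,J]\subset J\}.\tag{3}$$
So the flag determines $V$, and hence locally determines $D$.

### The flat flag

Let $\Sigma_0$ be the simply connected group of $\mathbb R\delta\ltimes\eta$. Use coordinates $(t,x,z)$ in which its left-invariant fields are $\partial_t$, $\widetilde{e^{t\delta}v}$ and $\partial_z$. Put $\Delta_0=\ker\alpha$ and $C_0=\mathbb R\partial_t$.

We represent the section $\widetilde{e^{t\delta}y}$ of $\Delta_0/C_0$ by the $X$-valued function $y$. The *flat flag* is the constant flag $X_{\ge i}$ in this trivialization.

Let $\mathfrak c$ be the Lie algebra of formal vector fields at $0$ preserving $\Delta_0$. They also preserve $C_0$, so they are the fields
$$\xi=a(t,x,z)\,\partial_t+\zeta,$$
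where $\zeta$ is a formal contact field in $(x,z)$. In our trivialization, $\operatorname{ad}\xi$ acts by
$$y\mapsto\xi(y)+B_\xi y,\qquad B_\xi=a\delta-e^{-t\delta}A_\zeta e^{t\delta}.\tag{4}$$
Define the linear operator
$$L\xi=\text{the }\mathfrak{gl}_{<0}\text{-component of }B_\xi .$$
Then $\xi$ preserves the flat flag if and only if $L\xi=0$. By Lemma 2, this means that $\zeta\in\mathfrak g$ and that $a$ is the coefficient of $\delta$ in $e^{-t\delta}A_\zeta e^{t\delta}$. So we may identify
$$\mathfrak g=\ker L.$$
In particular, $\ker L$ consists of polynomial fields.

**Lemma 3.** *$D^{\rm sp}_\delta$ has constant Jacobi symbol $\delta$, and $\mathfrak g$ embeds in its symmetry algebra on every nonempty open set.*

*Proof.* The abelian subalgebra $\mathfrak v=X_{\ge1}$ is complementary to $\mathfrak f$. Since $\Sigma_0$ is nilpotent and simply connected, multiplication $F\times\exp\mathfrak v\to\Sigma_0$ is a diffeomorphism. The subspace $\mathbb R\delta\oplus X_{\ge0}$ is $\operatorname{ad}\mathfrak v$-stable. Hence the corresponding left-invariant distribution is the pullback of $D^{\rm sp}_\delta$ under $\Sigma_0\to F$.

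The form $\alpha$ vanishes on the fibres of this projection, so it defines an $F$-equivariant map $\iota:\Sigma_0\to\mathbb P(D^{\rm sp}_\delta)^\perp$. This map pulls the kernel of the Liouville form back to $\Delta_0$. At $\exp v$, $v\in\mathfrak v$, it gives the covector $p=\alpha\circ\operatorname{Ad}(\exp(-v))|_{\mathfrak f}$, namely
$$p(Z)=1,\qquad p(\delta)=0,\qquad p(y)=\sigma(y,v)\quad(y\in X_{\le1/2}).$$
Thus $\iota$ is a diffeomorphism onto the subset $\{p(Z)\ne0,\ p(X^{-1/2})=0\}$ of $\mathbb P(D^{\rm sp}_\delta)^\perp$.

We check that this subset is open in $\mathbb PW$ and dense in each fibre. For $y,y'\in X^0\oplus X^{1/2}$,
$$\Omega_p(y,y')=p(Z)\sigma(y,y'),\qquad \Omega_p(\delta,y)=p(\delta y).$$
If $l$ is odd, then $X^{\pm1/2}=0$, and $\dim K_p=1$ whenever $p(Z)\ne0$, as required.

If $l$ is even, then $X^{1/2}=\mathbb R\varepsilon$ and $X^{-1/2}=\mathbb R\delta\varepsilon$. Up to a nonzero constant,
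$$\operatorname{Pf}\Omega_p=p(\delta\varepsilon)\,p(Z)^{(l-2)/2}.$$
On the image of $\iota$ we have $\dim K_p=2$ and $\varepsilon\in K_p$. Also $\vec H_\varepsilon(\operatorname{Pf}\Omega)\ne0$ there, because $p([\varepsilon,\delta\varepsilon])\ne0$. So the image is exactly the part of $\mathbb PW$ where $p(Z)\ne0$. For $l=2$ it is dense in the projective space $p(\delta\varepsilon)=0$. For $l>2$ it is all of $\mathbb PW$: since $Z$ is central, every $\vec H_E$ annihilates the Pfaffian where $p(Z)=0$.

By (2), the Jacobi flag of $D^{\rm sp}_\delta$ pulls back to the flat flag, whose symbol is $\delta$.

By (3), the fields of $\mathfrak g$ preserve $V$, so they project to symmetries of $D^{\rm sp}_\delta$. If a projection vanishes on an open set, then the field is tangent to $V\subset\Delta_0$ over that set. Its polynomial generating function is then zero, and so is the field. ∎

## 4. Normal charts

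### Weights

Let $s=\max\{i:X^i\neq0\}$, so $s\ge\frac12$. Fix an integer $N>3(k+3)s$, and assign weights
$$\operatorname{wt}t=1,\qquad \operatorname{wt}(\text{coordinates on }X^i)=N-i,\qquad \operatorname{wt}z=2N .$$
From now on, *degree* refers to these weights and is written as a subscript. For a monomial $f$ and $A\in\mathfrak{gl}_j$, the degree of $fA$ is $\operatorname{wt}f+j$. The *order* of a series is its lowest degree.

Degrees lie in $\frac12\mathbb Z$, and homogeneous components are finite-dimensional. The form $\alpha$ is homogeneous and $t\delta$ has degree $0$. Hence $\mathfrak c$ is graded, and $B$ and $L$ preserve degree.

The degrees occurring in $\mathfrak k^j$ are within $(j+2)s$ of $jN$. In particular,
$$\text{for }j\le k+1,\text{ the degrees in }\mathfrak k^j\text{ and }\mathfrak g^j\text{ lie strictly between }(j-\tfrac13)N\text{ and }(j+\tfrac13)N.\tag{5}$$
It follows that $\mathfrak g_{<0}=\eta\oplus\mathbb R\delta$, where $\delta$ corresponds to the field $\partial_t+\partial_{\delta x}$. Evaluation at $0$ maps $\mathfrak g_{<0}$ isomorphically onto $T_0\Sigma_0$. Likewise, $\mathfrak g_0$ is the Lie algebra of the group $G_0$ of maps
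$$(t,x,z)\mapsto(at,Ax,\mu z),\qquad A\text{ of degree }0,\quad A^*\sigma=\mu\sigma,\quad A\delta A^{-1}=a\delta .$$

Let $\Gamma$ be the group of formal automorphisms of $\Delta_0$ that change each coordinate only by terms of higher weight. Then $\exp:\mathfrak c_{>0}\to\Gamma$ is bijective. Indeed, for $\gamma\in\Gamma$, the series $\xi=\log\gamma^*$ is a derivation of positive order. Its flow preserves $\Delta_0$ at integer times, hence at all times, since its coefficients are polynomial in time.

### Adapted charts

A *chart* at $\lambda\in\Sigma$ is an infinite jet of a diffeomorphism $\varphi:(\Sigma_0,0)\to(\Sigma,\lambda)$ with $\varphi^*\Delta=\Delta_0$. It is *adapted* if, at the origin, $\varphi^*J^i/C_0=X_{\ge i}$ and $\operatorname{ad}\partial_t$ induces $\delta$ on the graded space. A family of charts is *smooth* if all its Taylor coefficients are.

Smooth families $\lambda\mapsto\varphi_\lambda$ of adapted charts exist locally. Take Darboux coordinates for $\Delta$ and centre them at $\lambda$ by a left translation. A symplectic flag admits a symplectic splitting, and the symbol is $\delta$. So the flag at the origin and the induced operator lie in the $\mathbb R^\times\times CSp(X)$-orbit of $(X_{\ge\bullet},\delta)$. A local section of the orbit map supplies the required linear change of coordinates.

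For an adapted chart there is a unique $\mathfrak{gl}_{<0}$-valued series $u=u(\varphi)$ such that
$$\varphi^*J^i/C_0=(1+u)X_{\ge i}\quad\text{for all }i,$$
and $u(0)=0$. These are the usual affine coordinates on the flag variety. The series $u$ measures the deviation from the flat model.

**Lemma 4.** *Let $\varphi$ be an adapted chart.*

(a) *The series $u(\varphi)$ has positive order.*

(b) *The adapted charts at the same point are exactly the charts $\varphi\circ g\circ\exp\xi$ with $g\in G_0$ and $\xi\in\mathfrak c_{>0}$. The pair $(g,\xi)$ is unique.*

*Proof.* (a) Terms involving $x$ or $z$ have degree at least $(N-s)-2s>0$. So set $x=z=0$. By (4), $\operatorname{ad}\partial_t$ acts as $\partial_t+\delta$. Lemma 1 and adaptedness give
$$(\partial_t+\delta)(1+u)=(1+u)(\delta+m),$$
where $m(t)\in\mathfrak{gl}_{\ge-1}$ and $m(0)\in\mathfrak{gl}_{>-1}$. Thus $m$ has order $>-1$, and
$$\partial_tu=[u,\delta]+(1+u)m,\qquad u(0)=0.$$
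By induction on $j$, the coefficient of $t^j$ in $u$ lies in $\mathfrak{gl}_{>-j}$.

(b) Let $\psi=(\psi^t,\psi^x,\psi^z)$ be a formal automorphism of $\Delta_0$ fixing $0$. It preserves $C_0$, so $\psi^x$ and $\psi^z$ do not involve $t$. Put $a=\partial_t\psi^t(0)$ and $A=\partial_x\psi^x(0)$.

Compare terms of contact degree $1$ and $2$ in $\psi^*\alpha=f\alpha$. Degree $1$ shows that $\psi^z$ has no term linear in $x$. Degree $2$ reads
$$d(\mu z+q(x))-\tfrac12\sigma(Ax,A\,dx)=f(0)\alpha,$$
where $\mu z+q(x)$ is the degree $2$ part of $\psi^z$. Evaluating on the radial field in $x$ gives $q=0$, and then $A^*\sigma=\mu\sigma$.

By definition, $\varphi\circ\psi$ is adapted if and only if $A$ preserves the flag and its degree $0$ part $A_0$ satisfies $A_0\delta=a\delta A_0$. This holds for all $\psi\in G_0\Gamma$.

Conversely, suppose it holds. Then $g=(at,A_0x,\mu z)$ lies in $G_0$. Each component of $\psi$ differs from that of $g$ by terms of higher weight, because
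$$N-s>1,\qquad 2(N-s)>N+s,\qquad 3(N-s)>2N.$$
Hence $g^{-1}\psi\in\Gamma$. Uniqueness follows from $G_0\cap\Gamma=\{1\}$. ∎

The *velocity* of a smooth family of charts $\varphi_\tau$, whose centre may move, is $\xi=(d\varphi_\tau)^{-1}\dot\varphi_\tau\in\mathfrak c$. For functions $f$ and vector fields $Y$ on $\Sigma$,
$$\tfrac{d}{d\tau}\varphi_\tau^*f=\xi(\varphi_\tau^*f),\qquad \tfrac d{d\tau}\varphi_\tau^*Y=[\xi,\varphi_\tau^*Y].\tag{6}$$

**Lemma 5.** *If a family of adapted charts has velocity $\xi$ of order $\ge d$, where $d$ may have any sign, then*
$$\dot u=L\xi_d+(\text{terms of degree}>d).$$
*If $u=0$ along the family, then $L\xi=0$.*

*Proof.* Pull back a fixed frame of $\Delta/C$ adapted to the flag. Its matrix is $r=(1+u)b$, where $b$ is invertible and $\mathfrak{gl}_{\ge0}$-valued. By (4) and (6), $\dot r=\xi(r)+B_\xi r$. Setting $\beta=(\dot b-\xi(b))b^{-1}$, we obtain
$$\dot u+\beta+u\beta=B_\xi+B_\xi u+\xi(u).$$
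The series $\dot u$ and $\beta$ take values in the complementary graded spaces $\mathfrak{gl}_{<0}$ and $\mathfrak{gl}_{\ge0}$, and $u$ has positive order. So the left side has the same lowest term as $\dot u+\beta$. The right side is $B_{\xi_d}$ plus terms of degree $>d$. Both claims follow by taking $\mathfrak{gl}_{<0}$-components. ∎

### The normalization

Make two choices, depending only on $\delta$:

- a graded complement $\mathcal N$ to $\operatorname{im}L$ in the space of $\mathfrak{gl}_{<0}$-valued series;
- a degree-preserving projection $\operatorname{pr}:\mathfrak c\to\mathfrak g$ that kills the fields $a\partial_t$ and maps $\mathfrak k^j$ into $\mathfrak g^j$.

Call an adapted chart *normal* if $u(\varphi)\in\mathcal N$.

**Proposition 6.** *Given an adapted chart $\varphi$ and $\nu\in\mathfrak g_{>0}$, there is a unique $\xi\in\mathfrak c_{>0}$ such that $\operatorname{pr}\xi=\nu$ and $\varphi\circ\exp\xi$ is normal. It depends smoothly on $(\varphi,\nu)$. For fixed $\varphi$, the truncations $\xi_{\le d}$ and $\nu_{\le d}$ determine each other.*

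*Proof.* By BCH, $\exp\xi=\exp\xi_{<d}\circ\exp\xi'$, where $\xi'=\xi_d+(\text{higher terms})$. Integrating Lemma 5 along the flow of $\xi'$ gives
$$u_d(\varphi\circ\exp\xi)=u_d(\varphi\circ\exp\xi_{<d})+L\xi_d .$$
The operator $L$ maps $\ker\operatorname{pr}$ isomorphically onto $\operatorname{im}L$. So exactly one $\xi_d$ with $\operatorname{pr}\xi_d=\nu_d$ puts the right side in $\mathcal N$. Induction on $d$ proves all the assertions. ∎

## 5. The coframe and the symmetries

Let $\varpi:P\to\Sigma$ be the set of all normal charts. Choose a local smooth family $\varphi_\lambda$ of adapted charts. By Lemma 4 and Proposition 6, each normal chart $\varphi_\lambda\circ g\circ\exp\xi$ has coordinates
$$(\lambda,g,\nu)\in\Sigma\times G_0\times\mathfrak g_{>0},\qquad\nu=\operatorname{pr}\xi.\tag{7}$$
The chart depends smoothly on these coordinates. Conversely, they are smooth functions of a finite jet of the chart. Hence $P$ is a smooth bundle, independent of the chosen family, and
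$$\dim P=\dim\Sigma+\dim\mathfrak g_{\ge0}=\dim\mathfrak g.$$
It will be the bundle $P^k$ of the theorem.

**Proof of (2).** For $w\in T_\varphi P$, let $\theta(w)\in\mathfrak c$ be its velocity, and define
$$\omega=\operatorname{pr}\circ\,\theta .$$
If $w\ne0$, then $\theta(w)\ne0$, since the coordinates (7) are smooth functions of a jet. Let $\xi_d$ be the lowest term of $\theta(w)$. As $du(w)\in\mathcal N$, Lemma 5 gives $L\xi_d\in\mathcal N\cap\operatorname{im}L=0$. Therefore
$$\text{the lowest term of }\theta(w)\text{ lies in }\mathfrak g\text{ and equals the lowest term of }\omega(w).\tag{8}$$
So $\omega$ is injective on each tangent space. By the dimension count, it is a coframe.

An equivalence of distributions induces a map $f:\Sigma\to\Sigma'$ preserving the flags. Its lift $\varphi\mapsto f\circ\varphi$ preserves $u$, $\theta$ and $\omega$.

For the converse, note that $\varpi_*w=d\varphi\bigl(\theta(w)(0)\bigr)$. Evaluation at $0$ preserves degree and is injective on $\mathfrak g_{<0}$. So (8) gives
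$$
\begin{aligned}
\varpi_*w=0&\iff\omega(w)\in\mathfrak g_{\ge0},\\
\varpi_*w\in C&\iff\omega(w)\in\mathfrak g_{\ge-1},\\
\varpi_*w\in J^i&\iff\omega(w)\in\mathfrak g_{\ge i-N}\qquad(i=0,1).
\end{aligned}\tag{9}
$$
A local diffeomorphism preserving the coframes thus descends locally to $\Sigma$ and preserves $J^0$ and $J^1$. By (3) it preserves $V$, so it descends to an equivalence of the distributions. ∎

**Proof of (3) and (4).** We may take $U=M$. An infinitesimal symmetry $S$ lifts to a field $\hat S$ on $P$ preserving $\omega$ and $u$. Since $\hat S$ commutes with the frame dual to $\omega$, its zero set is a union of components of $P$.

Suppose $\hat S$ vanishes at one point. Then the interior $U_0$ of the zero set of $S$ is nonempty. If $q\in\overline{U_0}$, choose a component of $P$ whose image in $M$ contains $q$. This image is open and meets $U_0$, so $\hat S$ vanishes on that component. Hence $q\in U_0$, and $S=0$ by connectedness.

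Thus $S\mapsto\hat S(\varphi)$ is injective for every $\varphi\in P$. This proves the bound. Together with Lemma 3, it proves part (4).

Suppose now that equality holds. Then the lifted symmetries span every tangent space of $P$, so $u$ is locally constant on $P$. For $\tau>0$, let $\rho_\tau\in G_0$ be the dilation that multiplies each coordinate of weight $d$ by $\tau^d$. Then
$$u(\varphi\circ\rho_\tau)=\sum_{d>0}\tau^du_d(\varphi).$$
Since $\mathcal N$ is graded, $\tau\mapsto\varphi\circ\rho_\tau$ is a curve in $P$. The function $u$ is constant along it, which forces $u(\varphi)=0$. So $u\equiv0$ on $P$.

Lemma 5 now gives $L\theta=0$, that is, $\theta=\omega$. Equality of mixed partial derivatives in (6) yields
$$d\omega(w,w')=[\omega(w),\omega(w')].$$
By part (4), the same argument applies to $D^{\rm sp}_\delta$. Coframes with the same constant structure functions are locally equivalent at any pair of points, by the Frobenius theorem. Part (2) now shows that $D$ is equivalent to $D^{\rm sp}_\delta$ near every point. ∎

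## 6. The tower

It remains to prove part (1). For $0\le j\le k$, call two normal charts at the same point *$j$-equivalent* if they differ by $\exp\xi$, where $\xi$ has order $>(j+\frac13)N$. Let $P^j$ be the set of equivalence classes.

In the coordinates (7), write $\nu=\nu^0+\dots+\nu^k$ with $\nu^j\in\mathfrak g^j$. By BCH, $\log(\exp(-\xi)\circ\exp\xi')$ has the same order as $\xi'-\xi$. So by Proposition 6 and (5), two charts are $j$-equivalent exactly when their coordinates $\lambda,g,\nu^0,\dots,\nu^j$ agree. Hence the $P^j$ form a tower of smooth bundles, and $P^k=P$.

**The affine structures.** Let $j\ge1$, and let $\varphi$ and $\varphi'=\varphi\circ\exp\xi$ be $(j-1)$-equivalent normal charts. Define
$$\varphi'-\varphi=\text{the }\mathfrak g^j\text{-component of }\operatorname{pr}\xi .$$
Apply Proposition 6 with base chart $\varphi$, for which $\nu=0$ corresponds to $\xi=0$. It shows that $\xi$ and $\operatorname{pr}\xi$ have the same order. By (5), this order exceeds $(j-\frac13)N$.

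A bracket of two such fields has order greater than $2(j-\frac13)N\ge(j+\frac13)N$. So BCH gives
$$(\varphi''-\varphi')+(\varphi'-\varphi)=\varphi''-\varphi .$$
By Proposition 6, $\varphi'-\varphi$ takes every value in $\mathfrak g^j$, and it vanishes exactly when the charts are $j$-equivalent. This smooth difference map makes $P^j\to P^{j-1}$ an affine bundle modelled on $\mathfrak g^j$.

**The bundle $P^0$.** Work over a flow box for $C$, with leaf space $Q$. Along each leaf, the flags $J^\bullet/C$ form a curve of flags in the corresponding contact hyperplane of $Q$. These curves are immersed because $\delta\ne0$. Shrink the box so that it embeds in the flag bundle over $Q$.

The differential of a chart at $0$ induces a conformal symplectic isomorphism $\kappa(\varphi):X\to(\Delta/C)_\lambda$, which is a point of $P^0(\eta)$. For $\varphi=\varphi_\lambda\circ g\circ\exp(a\partial_t+\zeta)$,
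$$\kappa(\varphi)=\kappa(\varphi_\lambda)\circ g|_X\circ\exp A_\zeta(0).$$
Here $A_\zeta(0)$ is the $\mathfrak k^0$-component of $\zeta$. It vanishes for fields of order $>N/3$, so $\kappa$ factors through $P^0$.

Conversely, $\kappa(\varphi)$ determines the coordinates on $P^0$ smoothly:

- the flag $\kappa(\varphi)X_{\ge\bullet}$ determines $\lambda$;
- the degree $0$ part of $\kappa(\varphi_\lambda)^{-1}\kappa(\varphi)$ is $g|_X$, which determines $g$;
- the remaining unipotent factor determines $A_\zeta(0)$, and $\nu^0=\operatorname{pr}A_\zeta(0)$.

So $\kappa$ embeds $P^0$ as a subbundle of $P^0(\eta)$.

Finally, by (9), a vector $w\in T_\varphi P$ is vertical over $Q$ exactly when
$$\omega(w)\in\mathfrak g_{\ge-1}=\mathfrak g^0\oplus\dots\oplus\mathfrak g^k.$$
For such $w$, write $\theta(w)=a\partial_t+\zeta$. Then $\zeta(0)=0$ and $\kappa^{-1}d\kappa(w)=A_\zeta(0)$. By (8), there are two cases. If the lowest term of $\theta(w)$ lies in $\mathfrak g^0$, it is also the lowest term of $A_\zeta(0)$. Otherwise $\theta(w)$ has order $>N/3$, and $A_\zeta(0)=0$. Every nonzero homogeneous element of $\mathfrak g^0$ arises in the first case, because $\omega$ is onto. Hence $P^0$ is quasi-principal of type $(\eta,\mathfrak g^0)$.

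The equivalence relations, the difference maps and $\kappa$ all commute with the lifts $\varphi\mapsto f\circ\varphi$. So the tower is canonical, and the theorem is proved. ∎
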